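\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OI}{OI}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\begin{center}
{\Large\bfseries Classifying and counting ortho-integral surfaces}
\end{center}
\begin{center}
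Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A hyperbolic surface with geodesic boundary is ortho-integral if the hyperbolic cosine of the length of every orthogeodesic is an integer. These surfaces had been classified among pairs of pants and one-holed tori. We classify them in every topological type: they are exactly the surfaces glued without twist from finite covers of one orbifold in an explicit arithmetic family. In particular, their doubles are arithmetic and represent every cocompact arithmetic commensurability class over $\Q$. As an application, we show that the number of ortho-integral surfaces of Euler characteristic $-k$ is asymptotic to $(12k/e)^k/(2\sqrt{\pi k})$, and we find the corresponding formula for each fixed number of boundary components. Almost all of these surfaces are tiled by regular right-angled hexagons.
\end{abstract}

\section{Introduction}

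An orthogeodesic of a hyperbolic surface with totally geodesic boundary is a geodesic arc that meets the boundary at right angles at both ends. The lengths of these arcs determine the length of the boundary, by Basmajian's identity \cite{Bas}, and the area, by Bridgeman's identity \cite{Bri}. Doan \cite{Doan} gave a recursion for their \emph{traces}, the hyperbolic cosines of their lengths. He found surfaces on which every trace is an integer, like the curvatures in an integral Apollonian packing, and called them \emph{ortho-integral} (OI). His main theorem lists OI pairs of pants and one-holed tori, and he posed the problem of classifying all OI surfaces.

Doan and Le \cite{DL} completed the classification for these two topological types and verified that the resulting doubles are arithmetic. They also proved that each topological type carries a finite, non-zero number of OI structures, and that OI surfaces fall into infinitely many commensurability classes. They left open whether the double of every OI surface is arithmetic. In this paper we solve the classification problem for all topological types, and we determine the asymptotic size of these finite sets.

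\medskip
\noindent\textbf{Main results.} Unless it is called closed, a \emph{surface} is a compact, connected, oriented hyperbolic surface with non-empty totally geodesic boundary. A triple $\tau=(m,D,f)$ of squarefree positive integers is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $m>1$, and $D>1$ has an even number of prime factors, none of which splits in $\Q(\sqrt m)$;
\item[(A2)] $f$ is prime to $mD$, its odd prime factors split in $\Q(\sqrt m)$, and $f$ is odd unless $m\equiv1\pmod 4$.
\end{itemize}
Let $B_D$ be the quaternion algebra over $\Q$ of discriminant $D$, and write $B_D=(m,t)_\Q$. To $\tau$ we attach an integral lattice $L_\tau$ for the form $x^2-ty^2+mtz^2$. For $f=1$ it is any maximal integral lattice containing $(1,0,0)$. In general it has index $f$ in such a lattice (Proposition \ref{prop:lattices}).

Let $\Gamma_\tau$ be the group of isometries of the hyperbolic plane $\HH$ that preserve $L_\tau$, and $\Gamma_\tau^+$ its orientation-preserving subgroup. The \emph{mirrors} are the lines of $\HH$ orthogonal to the vectors of norm $1$ in $L_\tau$. They cut $\HH$ into congruent convex \emph{chambers}. Fix a chamber $\Omega$ and define the \emph{block}
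$$Q_\tau=\Omega/\Stab_{\Gamma_\tau^+}(\Omega).$$
It is a compact orientable orbifold with geodesic boundary, possibly with right-angled corners, and it projects onto $X_\tau=\HH/\Gamma_\tau$ with degree one or two. A \emph{piece} is a finite cover of $Q_\tau$ without cone points. Its \emph{sides} are its boundary circles without corners and its boundary segments between consecutive corners. A surface is \emph{built from} $Q_\tau$ if it is obtained from finitely many pieces by gluing some of their sides in pairs \emph{without twist}, that is, by isometries that commute with the projections to $X_\tau$.

\begin{thm}\label{thm:class}
A surface is ortho-integral if and only if it is built from $Q_\tau$ for some admissible triple $\tau=(m,D,f)$. Every admissible triple occurs. The surface determines $m$ and $D$: if $a,b,c$ are the traces of the three orthogeodesic sides of a hexagon in a hexagon decomposition, then
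\begin{equation}\label{eq:mD}
a^2+b^2+c^2+2abc-1\in m\,\Z^2,\qquad B_D\cong(m,\,a^2-1)_\Q,
\end{equation}
where $\Z^2$ denotes the set of squares. Moreover,
\begin{equation}\label{eq:theta}
\theta(\tau):=-\chi(\HH/\Gamma_\tau^+)=\frac{\kappa}{6}\prod_{p\mid D}\frac{p-1}{2}\prod_{p\mid N}\frac{p+1}{2}.
\end{equation}
Here $N$ is the product of the primes $p\nmid D$ such that either $p$ is odd and divides $mf$, or $p=2$ and $f$ is odd. The factor $\kappa$ is $3$ if $m$ and $D$ are both even, and $1$ otherwise.
\end{thm}

A surface of Euler characteristic $-k$ can be built from $Q_\tau$ only if $2k/\theta(\tau)$ is an integer. So each $k$ involves an explicit finite list of blocks. The theorem also settles the question about doubles.

\begin{cor}\label{cor:arith}
A closed hyperbolic surface is commensurable with the double of an OI surface if and only if it is arithmetic over $\Q$. On an OI surface with invariants $(m,D)$, every boundary length is the logarithm of a unit of $\Q(\sqrt m)$.
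\end{cor}

Our second result counts OI surfaces up to orientation-preserving isometry, with unlabelled boundary components. Let $\OI(k)$ be the number with Euler characteristic $-k$, and $\OI(g,b)$ the number with genus $g$ and $b$ boundary components.

\begin{thm}\label{thm:count}
As $k\to\infty$,
$$\OI(k)\sim\frac{1}{2\sqrt{\pi k}}\Bigl(\frac{12k}{e}\Bigr)^{k}.$$
For each fixed $b\ge1$, as $g\to\infty$ with $k=2g-2+b$,
$$\OI(g,b)\sim\frac{1}{2\sqrt3\,\pi k}\cdot\frac{(\frac12\log k)^b}{b!}\Bigl(\frac{12k}{e}\Bigr)^{k}.$$
In both cases, all but a proportion at most $(2/3+o(1))^k$ of the surfaces are tiled by regular right-angled hexagons.
\end{thm}

The passage from integrality to an arithmetic group is modelled on the work of Kontorovich--Nakamura \cite{KN} and Kapovich--Kontorovich \cite{KK} on sphere packings. Their integrality condition concerns curvatures and leads to isotropic forms, whereas ours leads to anisotropic forms. As in \cite{KK}, the existence statement rests on Millson's argument \cite{Mil}. Belolipetsky, Gelander, Lubotzky and Shalev \cite{BGLS} counted closed arithmetic surfaces on the logarithmic scale. We count covers by characters of symmetric groups, following \cite{LiSh,MSP}, and restrict to Young subgroups in the spirit of \cite{MP}. The additional difficulty is that a geodesic boundary is not described by conjugacy classes alone. Lemma \ref{lem:key} deals with this.

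\medskip
\noindent\textbf{Structure.} Section \ref{sec:lattices} attaches a lattice to an OI surface and lists the lattices needed. Section \ref{sec:blocks} proves Theorem \ref{thm:class} and Corollary \ref{cor:arith}. Section \ref{sec:notation} collects notation and known estimates for symmetric groups. Section \ref{sec:count} proves Theorem \ref{thm:count}, and Section \ref{sec:questions} contains remarks and questions.

\section{Orthogeodesics and integral lattices}\label{sec:lattices}

We model $\HH$ as one sheet of $\{q=-1\}$, where $q(x)=\langle x,x\rangle$ has signature $(2,1)$. A \emph{unit vector} is a vector $v$ with $q(v)=1$. It defines a co-oriented line $v^\perp$ and a reflection $r_v(x)=x-2\langle x,v\rangle v$. A lattice $L$ is \emph{integral} if $\langle L,L\rangle\subset\Z$. We write $L^\#$ for its dual, $L_p$ for $L\otimes\Z_p$, and $L(a)$ for $L$ with the form multiplied by $a$. Diagonal forms are written $[a_1,\dots,a_r]$. Our references for quadratic forms and quaternion algebras are \cite{OM,Voi}.

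Let $V_{m,D}$ be the space of pure quaternions of $B_D$ with the form $q(x)=x^2/m$. If $B_D=(m,t)_\Q$, then $V_{m,D}\cong[1,-t,mt]$. This space has determinant $-m$ and even Clifford algebra $B_D$, so it determines $m$ and $D$. Conjugation identifies $B_D^\times/\Q^\times$ with $\SO(V_{m,D})$, and the reduced norm with the spinor norm. Condition (A1) says exactly that $B_D$ is an indefinite division algebra containing $\Q(\sqrt m)$. Equivalently, $V_{m,D}$ is anisotropic of signature $(2,1)$ and contains a unit vector.

\subsection{The lattice of a surface}

Write a surface as $S=\widetilde S/G$, with $\widetilde S\subset\HH$ convex. Let $\Lambda$ be the group generated by $G$ and the reflections in the boundary lines of $\widetilde S$. It is cocompact, and $\HH/\Lambda^+$ is the double of $S$. The orthogeodesics lift to the common perpendiculars of pairs of boundary lines. The trace of such a perpendicular is $-\langle v,w\rangle$, where $v$ and $w$ are the outward unit normals of the two lines. Hence $S$ is OI if and only if all outward normals have integral inner products.

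\begin{lem}\label{lem:span}
If $S$ is OI, its outward normals span an integral lattice $L(S)$ of rank three, which is preserved by $\Lambda$. We have $L(S)\otimes\Q\cong V_{m,D}$, where $m$ and $D$ are given by \eqref{eq:mD} and satisfy (A1).
\end{lem}

\begin{proof}
Take three normals $v_1,v_2,v_3$ belonging to one hexagon, with $\langle v_1,v_2\rangle=-a$. Their Gram determinant is $-(a^2+b^2+c^2+2abc-1)\neq0$. They span a lattice $L_0$ with $L_0\subset L(S)\subset L_0^\#$, so $L(S)$ is a lattice. The group $G$ permutes the normals, and $r_v$ preserves every integral lattice containing $v$. Thus $\Lambda$ preserves $L(S)$.

The vector $v_2+av_1$ is orthogonal to $v_1$ and has norm $-t$, where $t=a^2-1$. So $L(S)\otimes\Q\cong[1,-t,mt]$. The discrete group $\mathrm O(L(S))$ contains $\Lambda$ and is therefore cocompact. By Godement's criterion the form is anisotropic.
\end{proof}

\subsection{Reduced lattices}

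In this subsection, $(m,D)$ satisfies (A1) and $L\subset V_{m,D}$ is an integral lattice containing a unit vector. That vector splits off as an orthogonal summand, so $L^\#/L$ is generated by two elements. The group $\Lambda$ need not preserve a maximal integral lattice containing $L(S)$ (Example \ref{ex:torus}), so we use a slightly larger class.

\begin{dfn}
The lattice $L$ is \textbf{reduced} if $L^\#/L$ has squarefree exponent and, in case its $2$-part has order $4$, we have $q(L_2^\#)\subset\Z_2$.
\end{dfn}

The first operation in the next proof is of the kind introduced by Watson \cite{Wat}.

\begin{lem}\label{lem:reduce}
The lattice $L$ is contained in a reduced lattice preserved by $\mathrm O(L)$.
\end{lem}

\begin{proof}
If $L^\#/L$ has an element of order $p^2$, replace $L$ by $L+(pL^\#\cap p^{-1}L)$. This lattice is integral and strictly larger. Otherwise, $x\mapsto q(x)$ is a homomorphism from the $2$-part of $L^\#/L$ to $\frac12\Z/\Z$. If $L$ is not reduced, its kernel has order two, and we adjoin that kernel to $L$. Both operations commute with $\mathrm O(L)$ and decrease $|\det L|$.
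\end{proof}

\begin{prop}\label{prop:lattices}
For a reduced lattice $L$, let $f$ be the product of the primes $p$ at which $L_p$ is not a maximal integral lattice. Then $L\mapsto f$ is a bijection from the isometry classes of reduced lattices in $V_{m,D}$ to the squarefree integers satisfying (A2). The lattice $L_\tau$ corresponding to $\tau=(m,D,f)$ satisfies \eqref{eq:theta}.
\end{prop}

\begin{proof}
\underline{\textit{Step 1: local structure.}} Write $L_p=K_0\perp K_1(p)$ with $K_0,K_1$ unimodular. The rank of $K_1$ is at most $2$, and it equals $1$ exactly when $p\mid m$. We show that $\tau$ determines $L_p$. At the same time we choose a lattice $M_p$ with a $\Z_p$-valued quadratic form $q_p$ proportional to $q$.

Let $p$ be odd, so that unimodular lattices are determined by rank and determinant. There are three cases.
\begin{itemize}
\item[(i)] $K_1=0$. Then $p\nmid mDf$. Put $(M_p,q_p)=(L_p,q)$.
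\item[(ii)] $K_1$ has rank $1$. Then $p\nmid f$, and $K_0$ is isotropic exactly when $p\nmid D$. This determines $K_0$, and the determinant then determines $K_1$. Put $(M_p,q_p)=(L_p,q)$.
\item[(iii)] $K_1$ has rank $2$. Then $L_p=[1]\perp K_1(p)$ with $\det K_1=-m$. If $p$ is inert in $\Q(\sqrt m)$, then $p\mid D$ and $L_p$ is maximal. If $p$ splits, then $p\nmid D$ and $p\mid f$. Put $(M_p,q_p)=(pL_p^\#,q/p)$.
\end{itemize}

Let $p=2$. The even unimodular binary lattices are $U_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $U_1=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. There are two cases.
\begin{itemize}
\item[(iv)] $K_1$ has rank $2$. As $L$ is reduced, $L_2=[1]\perp U_i(2)$, and so $m\equiv1+4i\pmod 8$. This lattice is isotropic and not maximal, so $2\nmid D$ and $2\mid f$. Put $(M_2,q_2)=(2L_2^\#,q/4)$.
\item[(v)] $K_1$ has rank at most $1$. Then $L_2$ is maximal and $f$ is odd. If $m$ is odd, put $(E,q_E)=(L_2,q)$. If $m$ is even, then $L_2=[1,u_2,2u_3]$ for units $u_2,u_3$; let $E$ be its sublattice of vectors of even norm, and $q_E=q/2$.
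\end{itemize}
In case (v), the lattice $(E,q_E)$ is unimodular. Splitting off a characteristic vector gives $E=[u]\perp U_i$, where $i=1$ exactly when $2\mid D$. The unit $u$ is fixed up to squares by the determinant, so $\tau$ determines $E$. Let $M_2$ be the sublattice of $E$ on which $q_E$ is even, and put $q_2=q_E/2$. Since $E=M_2+2M_2^\#$, with the dual taken for $q_E$, we have $\SO(E)=\SO(M_2)$.

If $m$ is even, then $L_2=E+\Z_2\,z/2$ for a class $z\in E/2E$ with $q_E(z)\equiv2\pmod4$. For $i=0$ there is one such class. For $i=1$ there are three, and the rotation of order three of $U_1$ permutes them cyclically. So $\tau$ determines $L_2$ in all cases, and $f$ satisfies (A2).

\underline{\textit{Step 2: the group.}} By inspection, the half-discriminant of $(M_p,q_p)$ has valuation $1$ if $p\mid DN$ and valuation $0$ otherwise. Also $\SO(L_p)=\SO(M_p)$, except that $\SO(L_2)$ has index three in $\SO(M_2)$ when $\kappa=3$.

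The even Clifford algebra of $(M_p,q_p)$ is an order $\OO_p$ of $B_D\otimes\Q_p$. Its reduced discriminant is the half-discriminant, and its normalizer modulo scalars is $\SO(M_p)$ \cite[Ch.~22]{Voi}. The $\OO_p$ are the completions of an order $\OO$ of squarefree reduced discriminant $DN$, which is an Eichler order of level $N$. Its norm-one group $\OO^1$ satisfies
$$-\chi(\HH/\OO^1)=\frac16\prod_{p\mid D}(p-1)\prod_{p\mid N}(p+1).$$
The image of $\OO^1$ has index $\prod_{p\mid DN}2$ in the positive-norm part of the normalizer of $\OO$ modulo scalars \cite[Chs.~28, 39, 43]{Voi}.

The map $g\mapsto\det(g)g$ identifies $\Gamma_\tau$ with $\SO(L)$. If $\kappa=1$, this is the whole normalizer, and \eqref{eq:theta} follows. If $\kappa=3$, it is the stabilizer of one of the three classes $z$. The rotation of order three is a square, so it has trivial spinor norm and comes from $\OO_2^1$. By strong approximation, $\OO^1$ permutes the three classes transitively. This gives the factor $\kappa$.

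\underline{\textit{Step 3: uniqueness and existence.}} By Step 1, the triple $\tau$ determines the genus of $L$. By Step 2, the spinor norms of $\SO(L_p)$ include all units of $\Z_p$ for every $p$; passing to a subgroup of index three does not change the image in a group of exponent two. An indefinite lattice of rank at least three with this property is alone in its genus, by Eichler's theorem \cite[\S\S102, 104]{OM}.

Conversely, let $f$ satisfy (A2). Take a maximal integral lattice containing a unit vector $v$. It is reduced by Lemma \ref{lem:reduce}. For $p\mid f$, the lattice in (iii) or (iv) spans an isotropic space of determinant $-m$, which is therefore $V_{m,D}\otimes\Q_p$. By Witt's theorem we may embed it so that its summand $[1]$ is spanned by $v$. Replacing the completions at the primes $p\mid f$ in this way gives the required lattice.
\end{proof}

\section{Blocks and the classification}\label{sec:blocks}

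Fix an admissible $\tau$ and drop it from the notation. The mirrors form a locally finite, $\Gamma$-invariant family, and their reflections lie in $\Gamma$. These reflections generate a group $W$ that acts simply transitively on the chambers. Thus $\Gamma=W\rtimes\Stab_\Gamma(\Omega)$, and the underlying space of $X$ is $\Omega/\Stab_\Gamma(\Omega)$.

\begin{lem}\label{lem:mirrors}
Two distinct mirrors are either perpendicular or at distance at least $\arccosh2$. The block $Q_\tau$ has corners if and only if $f=1$ and $B_D\cong(m,-1)_\Q$.
\end{lem}

\begin{proof}
Let $v\ne\pm w$ be unit vectors of $L$. The integer $\langle v,w\rangle$ is not $\pm1$, since $v\mp w$ would be isotropic. This proves the first statement. Perpendicular mirrors exist exactly when $L\cong[1,1,-d]$ for some $d$. Such a lattice is reduced exactly when $d$ is squarefree. Now apply Proposition \ref{prop:lattices}.
\end{proof}

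\begin{dfn}
A \textbf{$\tau$-surface} is a surface $\widetilde S/G$ such that $\widetilde S\subset\HH$ is bounded by mirrors and $G<\Gamma^+$. The pair $(\widetilde S,G)$ is taken up to the action of $\Gamma^+$.
\end{dfn}

A $\tau$-surface comes with a local isometry to the orbifold $Y=\HH/\Gamma^+$. Its double covers $Y$ with degree $2|\chi(S)|/\theta(\tau)$.

\begin{proof}[Proof of Theorem \ref{thm:class}]
A $\tau$-surface is OI, because its outward normals lie in an integral lattice. Conversely, let $S$ be OI. By Lemmas \ref{lem:span} and \ref{lem:reduce}, its normals lie in a reduced lattice preserved by $\Lambda$. By Proposition \ref{prop:lattices}, this lattice is isometric to some $L_\tau$. Since $\Gamma_\tau$ contains reflections, we may take the isometry to preserve the orientation of $\HH$. So $S$ is a $\tau$-surface. For any $\tau$-surface we have $L(S)\otimes\Q=V_{m,D}$, which gives \eqref{eq:mD}.

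Next we show that the $\tau$-surfaces are the surfaces built from $Q_\tau$. If $S$ is a $\tau$-surface, then $\widetilde S$ is a union of chambers. Cutting $S$ along the images of the mirrors leaves finitely many pieces $\Omega'/\Stab_G(\Omega')$. The gluings that restore $S$ commute with the projection $S\to X$.

Now let $S$ be built from $Q_\tau$. Call a lifted piece in $\widetilde S\subset\HH$ \emph{good} if it is a chamber and its projection to $X$ is the restriction of $\HH\to X$. Position $\widetilde S$ so that one lifted piece is good. Suppose that a lifted piece $A$ meets a good one along a side $s$. The projection of $A$ to $X$ is induced by an isometry $h$ of $\HH$ with $hA=\Omega$. As the gluing has no twist, $hx\in\Gamma x$ for all $x\in s$. Since $\Gamma$ is countable, $h$ agrees with some $g\in\Gamma$ at two points of $s$. Hence $h=g$ or $h=gr$, where $r$ is the reflection in the mirror containing $s$. So $h\in\Gamma$ and $A$ is good. By induction all lifted pieces are good. Therefore $\widetilde S$ is bounded by mirrors, and $G$, which preserves the projection to $X$, lies in $\Gamma^+$.

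It remains to show that every $\tau$ occurs. The kernel $H$ of the action of $\Gamma$ on $L/3L$ is torsion-free and preserves orientation. Let $v\in L$ be a unit vector. For $h\in H$ we have $\langle v,hv\rangle\equiv1\pmod3$, so the mirrors $v^\perp$ and $hv^\perp$ do not cross. Hence $v^\perp$ projects to a simple closed geodesic on the closed surface $\HH/H$. Cutting along it gives one or two $\tau$-surfaces.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arith}]
The double of a $\tau$-surface covers $Y$, so it is arithmetic over $\Q$ with algebra $B_D$. Every indefinite division algebra $B_D$ occurs, since $(D,D,1)$ is admissible. A boundary component of length $\ell$ gives an element of $\Gamma^+$ that fixes a unit vector $v$. On the binary lattice $L\cap v^\perp$ it has eigenvalues $e^{\pm\ell}$. Its eigenlines are the two isotropic lines, which are defined over $\Q(\sqrt m)$.
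\end{proof}

\begin{example}[The hexagon block]\label{ex:hex}
The regular right-angled hexagon has side length $\arccosh 2$. Its outward normals satisfy $\langle v_i,v_{i+1}\rangle=0$, $\langle v_i,v_{i+2}\rangle=-2$ and $\langle v_i,v_{i+3}\rangle=-3$. So they span an integral lattice. It contains the span of $v_1,v_2,v_3$, which is the maximal lattice $[1,1,-3]$, and hence it equals $L_{(3,6,1)}$.

The lattice is preserved by the symmetry group of the hexagonal tiling, the $(2,4,6)$ reflection group. Since $\theta(3,6,1)=1/12$, this group is all of $\Gamma$. Its reflection lines that are not made of edges meet at angle $\pi/3$ with their images under rotations, so they are not mirrors. Thus the chambers are the hexagons. A $(3,6,1)$-surface is the same as a surface with an edge-to-edge tiling by regular right-angled hexagons. We call it a \emph{tiled surface}.
\end{example}

\begin{example}[The next block]\label{ex:five}
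For $\tau=(5,10,1)$ we have $\theta=1/6$, and there are no corners. So $-\chi(Q_\tau)$ is $1/12$ or $1/6$. An orientable hyperbolic orbifold with boundary has $-\chi\ge1/6$, with equality only for the disc with cone points of orders $2$ and $3$. Hence $Q_\tau$ is this disc, and $X$ is its quotient by an orientation-reversing involution.

All triples other than $(3,6,1)$ and $(5,10,1)$ have $\theta\ge1/4$. Indeed, by \eqref{eq:theta} the inequality $\theta<1/4$ forces $\kappa=1$, $N=1$ and $D\in\{6,10\}$.
\end{example}

\begin{example}\label{ex:torus}
The OI one-holed torus with orthobasis $(7,9,9)$ from \cite{Doan} has $m=D=21$. Since $\theta(21,21,1)=3/4$ and $2/\theta$ is then not an integer, this torus is not built from the block with $f=1$. So the parameter $f$ cannot be dropped.
\end{example}

\section{Notation and character estimates}\label{sec:notation}

The \emph{mass} of a family of objects is the sum of $1/|\mathrm{Aut}|$ over its isomorphism classes. Let $\Part(n)=e^{O(\sqrt n)}$ be the number of partitions of $n$. For a partition $\lambda$ of $n$, let $\chi_\lambda$ be the corresponding character of $\Sy_n$, and $d_\lambda$ its degree. Let $\C_r$ be the class of permutations all of whose cycles have length $r$, and let $I_r(n)=n!/(r^{n/r}(n/r)!)$ be its size. We use the following results.
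\begin{enumerate}
\item[(C1)] (Fomin--Lulov \cite{FL}.) $I_r(n)\,|\chi_\lambda(\C_r)|\le(n!)^{1-1/r}d_\lambda^{1/r}$.
\item[(C2)] (Larsen--Shalev \cite{LaSh}.) For fixed $r$ and $\varepsilon>0$, we have $|\chi_\lambda(\C_r)|=O(d_\lambda^{1/r+\varepsilon})$, uniformly in $n$ and $\lambda$.
\item[(C3)] (Liebeck--Shalev \cite{LiSh}.) For fixed $\delta>0$, we have $\sum_{\lambda\vdash n}d_\lambda^{-\delta}=2+O(n^{-\delta})$. In particular, the number of $\lambda\vdash n$ with $d_\lambda\le x$ is $O(x^\delta)$, uniformly in $n$.
\item[(C4)] (\cite{BGLS}.) There is a constant $c$ such that a Fuchsian group of Euler characteristic $-\theta$ has at most $(cn)^{\theta n}$ subgroups of index at most $n$.
\end{enumerate}

\section{Application: counting ortho-integral surfaces}\label{sec:count}

\subsection{Blocks other than the hexagon block}

\begin{lem}\label{lem:large}
The number of $\tau$-surfaces of Euler characteristic $-k$, summed over all $\tau$ with $\theta(\tau)\ge1/4$, is at most $(8k/e)^ke^{o(k)}$.
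\end{lem}

\begin{proof}
Only triples with $\theta\le2k$ occur. For these, \eqref{eq:theta} gives $DN=O(k^2)$, and $m$, $D$, $f$ all divide $2DN$. So there are polynomially many triples, and it suffices to prove a bound that is uniform in $\tau$. Put $n=2k/\theta\le8k$.

\underline{\textit{Step 1: closed covers.}} Let $Y$ have genus $\gamma$ and cone points of orders $r_1,\dots,r_t$. By the Frobenius formula and (C1), the closed surfaces covering $Y$ with degree $n$ have mass at most
$$(n!)^{2\gamma-2}\sum_\lambda\frac{\prod_iI_{r_i}(n)|\chi_\lambda(\C_{r_i})|}{d_\lambda^{\,2\gamma-2+t}}\le\sum_\lambda\Bigl(\frac{n!}{d_\lambda}\Bigr)^{\theta}\le\Part(n)\,(n!)^\theta .$$

\underline{\textit{Step 2: mirrors.}} We claim that a finite-index subgroup $H<\Gamma^+$ has at most $26|\chi(\HH/H)|$ orbits on the unit vectors of $L$. The stabilizer $H_v$ of a unit vector is generated by a translation along $v^\perp$. Its length $\ell$ satisfies $1+2\cosh\ell\in\Z$, so $\cosh\ell\ge3/2$. The one-sided collar of $v^\perp$ of width $1/2$ therefore has area $\ell\sinh(1/2)>1/2$ modulo $H_v$. Three mirrors cannot be pairwise perpendicular, so by Lemma \ref{lem:mirrors} each point of $\HH$ lies in at most two of these collars. The number of orbits is thus at most four times the area of $\HH/H$, which proves the claim.

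\underline{\textit{Step 3: gluing.}} Label each boundary component of a $\tau$-surface by a pair $(v,\ell)$. Here $v$ is the $\Gamma^+$-orbit of its outward normal, and $\ell=[\Gamma^+_v:G_v]\le n$. Let $\beta$ be the multiset of labels, with multiplicities $c_{v,\ell}$ and size $|\beta|$, and put $z_\beta=\prod c_{v,\ell}!\,\ell^{c_{v,\ell}}$. Let $F_\beta$ be the mass of the $\tau$-surfaces with $\chi=-k$ and labels $\beta$.

The mirror image of a $\tau$-surface is obtained by applying an element of $\Gamma\setminus\Gamma^+$. Using $r_v$, we see that the label $(v,\ell)$ becomes $(-v,\ell)$. So if $S$ and $S'$ both have labels $\beta$, there are $z_\beta$ ways to glue $S$ to the mirror image of $S'$ compatibly with the maps to $Y$. The result is a closed cover of degree $n$, marked with the $|\beta|$ co-oriented boundary curves of $S$. The marked cover determines $S$, $S'$ and the gluing. By Step 2, a closed cover has at most $\binom{52k}{b}$ markings by $b$ curves. Therefore
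$$\sum_{|\beta|=b}z_\beta F_\beta^2\le\Part(n)\,(n!)^\theta\,\frac{(52k)^b}{b!},\qquad\sum_{|\beta|=b}\frac1{z_\beta}\le\frac{\bigl(26\,\theta\,(1+\log n)\bigr)^b}{b!}.$$
The second inequality is the multinomial theorem together with Step 2 for $H=\Gamma^+$. Apply Cauchy--Schwarz, sum over $b$, and use $\theta=2k/n$:
$$\sum_\beta F_\beta\le\Part(n)^{1/2}\phi(n)^k,\qquad\phi(n)=(n!)^{1/n}\exp\Bigl(52\sqrt{(1+\log n)/n}\Bigr).$$
Since $\phi(n)\sim n/e$, we have $\max_{n\le8k}\phi(n)\sim8k/e$. Finally, a $\tau$-surface has at most $n$ automorphisms, because they extend to deck transformations of its double over $Y$.
\end{proof}

\begin{lem}\label{lem:five}
At most $(6k/e)^ke^{o(k)}$ surfaces of Euler characteristic $-k$ are built from $Q_{(5,10,1)}$.
\end{lem}

\begin{proof}
Put $n=6k$. By Example \ref{ex:five}, the pieces together form an orientation-preserving cover of the block of degree $n$. It is described by a pair $(x,y)\in\C_2\times\C_3$ in $\Sy_n$, and its boundary circles are the cycles of $xy$. Let $\beta$ be a cycle type with $c_\ell$ cycles of length $\ell$, and put $z_\beta=\prod c_\ell!\,\ell^{c_\ell}$. By (C1) and the bound $|\chi_\lambda(\beta)|\le z_\beta^{1/2}$, the number of pairs with $xy$ of type $\beta$ is
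$$\frac{I_2(n)I_3(n)}{z_\beta}\sum_\lambda\frac{\chi_\lambda(\C_2)\chi_\lambda(\C_3)\chi_\lambda(\beta)}{d_\lambda}\le\Part(n)\,(n!)^{7/6}z_\beta^{-1/2}.$$
Only circles of the same degree $\ell$ can be glued, and there are $\ell$ gluings without twist that respect the orientation. The number of involutions in $\Sy_c$, counting the identity, is $\sum_{\lambda\vdash c}d_\lambda\le(c!\Part(c))^{1/2}$. So each pair admits at most $z_\beta^{1/2}\prod_\ell\Part(c_\ell)$ gluings.

Each connected surface arises from at least $n!/n$ labelled choices. The number of surfaces is therefore at most
$$n\Part(n)\,(n!)^{1/6}\sum_\beta\prod_\ell\Part(c_\ell).$$
The last sum is the coefficient of $w^n$ in $\prod_{i,\ell\ge1}(1-w^{i\ell})^{-1}$. This product converges for $|w|<1$, so the sum is $e^{o(n)}$.
\end{proof}

\subsection{Tiled surfaces}

A tiled surface with $\chi=-k$ has $2k$ hexagons. For now we allow disconnected surfaces and closed components. Label the $n=12k$ sides of the hexagons by $1,\dots,n$. Let $\sigma\in\C_6$ send each side to the next side of its hexagon. Let $x$ be the gluing involution. Its fixed set $J$ consists of the boundary sides, and $j=|J|$ is even.

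Identify each corner with the side that starts there. Then $y=\sigma x$ moves a corner around its vertex, except that it sends a boundary side to the next side of the same hexagon. We need four corners at each interior vertex and two at each boundary vertex. This means:
\begin{itemize}
\item $J'=y(J)$ is disjoint from $J$, and $y(J')=J$;
\item on the complement $R$ of $J\cup J'$, all cycles of $y$ have length $4$.
\end{itemize}
The boundary components are the cycles of $y^2$ on $J$. Labelled tiled surfaces are thus the pairs $(x,y)$ with these properties and with $yx\in\C_6$.

Without the condition $yx\in\C_6$, there are $\frac{n!}{(n-2j)!}I_2(n-j)I_4(n-2j)$ pairs. Choose one uniformly at random, and fix an involution $s$ that exchanges $J$ with $J'$ and fixes $R$. After conjugation by $\Sy_J\times\Sy_{J'}$, we have $y=y_0us$. Here $y_0\in\C_4\subset\Sy_R$, $u\in\Sy_J$ and $x\in\C_2\subset\Sy_{J^c}$ are independent and uniform, and $u$ has the cycle type of $y^2|_J$. By orthogonality of characters, the tiled surfaces with $j$ boundary sides have mass $w_jt_j$, where
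\begin{equation}\label{eq:wt}
w_j=\frac{I_2(n-j)\,I_4(n-2j)\,I_6(n)}{(n-2j)!\;n!},\qquad t_j=\sum_{\lambda\vdash n}\chi_\lambda(\C_6)\,\E\,\chi_\lambda(y_0usx).
\end{equation}
To count those with $b$ boundary components, we condition $u$ to have $b$ cycles and multiply by the probability of that event. Put
$$\rho_j=\binom{n-j}{j}\Big/\binom nj\le e^{-j^2/n}.$$

\begin{lem}\label{lem:key}
Let $u$ be uniform either in $\Sy_J$ or among its elements with $b$ cycles, where $b$ is fixed. Let $\mathrm{cyc}(u)$ be its number of cycles. Then, uniformly for even $j$ with $0\le j\le n/2$,
$$t_j=1+\E\,(-1)^{k+\mathrm{cyc}(u)}+O\bigl(\rho_j^{-1/5}n^{-1/60}\bigr).$$
\end{lem}

\begin{proof}
The trivial and sign characters give the first two terms. Fix another $\lambda$, and let $\mathcal V_\lambda$ be the corresponding unitary representation.

\underline{\textit{Step 1: decomposition.}} Let $\Pi_{\alpha\mu}$ be the projection onto the $(\alpha,\mu)$-isotypic component of $\mathcal V_\lambda$ for $\Sy_J\times\Sy_{J^c}$. Split this component further under $\Sy_{J'}\times\Sy_R$. The summands are
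$$\mathcal V_\alpha\otimes\mathcal V_{\alpha'}\otimes\mathcal V_\nu\otimes\mathbb C^{cc'},$$
where $c=c^\lambda_{\alpha\mu}$ and $c'=c^\mu_{\alpha'\nu}$ are Littlewood--Richardson coefficients. On such a summand, the averages of $x$ and $y_0$ act by the scalars $\chi_\mu(\C_2)/d_\mu$ and $\chi_\nu(\C_4)/d_\nu$.

The element $s$ commutes with $\Sy_R$ and exchanges $\Sy_J$ with $\Sy_{J'}$. By Schur's lemma, its compression to a summand vanishes unless $\alpha'=\alpha$. In that case it equals $\mathrm{flip}\otimes1\otimes T_{\alpha\mu\nu}$, for an operator $T_{\alpha\mu\nu}$ on $\mathbb C^{cc'}$ of norm at most $1$. Since $\tr((u\otimes1)\,\mathrm{flip})=\chi_\alpha(u)$, we obtain
\begin{equation}\label{eq:decomp}
\E\,\chi_\lambda(y_0usx)=\sum_{\alpha,\mu,\nu}\E\chi_\alpha(u)\;\frac{\chi_\mu(\C_2)}{d_\mu}\;\chi_\nu(\C_4)\;\tr T_{\alpha\mu\nu}.
\end{equation}

\underline{\textit{Step 2: a bound for $T_{\alpha\mu\nu}$.}} Write $\Pi=\Pi_{\alpha\mu}$, and consider the function
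$$g\longmapsto\|\Pi g\Pi\|_{\mathrm{HS}}^2=\tr(\Pi g\Pi g^{-1})$$
on $\Sy_n$. It is non-negative and constant on the double cosets of $\Sy_J\times\Sy_{J^c}$. By Schur's lemma, its mean is $(\tr\Pi)^2/d_\lambda=(cd_\alpha d_\mu)^2/d_\lambda$. The double coset of $s$ is $\{g:gJ\cap J=\varnothing\}$, and it has density $\rho_j$. Hence
$$d_\alpha^2d_\nu\|T_{\alpha\mu\nu}\|^2\le\|\Pi s\Pi\|_{\mathrm{HS}}^2\le\frac{(cd_\alpha d_\mu)^2}{\rho_jd_\lambda}.$$
As $\|T_{\alpha\mu\nu}\|\le\|T_{\alpha\mu\nu}\|^{2/5}$, this gives
\begin{equation}\label{eq:T}
|\tr T_{\alpha\mu\nu}|\le c^2c'\Bigl(\frac{d_\mu^2}{\rho_jd_\lambda d_\nu}\Bigr)^{1/5}.
\end{equation}

\underline{\textit{Step 3: multiplicities.}} We claim that, for every $\varepsilon>0$ and all $\mu,\nu$,
\begin{equation}\label{eq:mult}
\sum_\alpha|\E\chi_\alpha(u)|\,c^2c'=O(d_\lambda^\varepsilon).
\end{equation}
If $u$ is uniform in $\Sy_J$, only $\alpha=(j)$ contributes, and $c,c'\le1$ by Pieri's rule.

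Suppose that $u$ has $b$ cycles. Partitions contained in $\lambda$ have degree at most $d_\lambda$. By (C3), there are $O(d_\lambda^\delta)$ of them of any given size, for every $\delta>0$. The Murnaghan--Nakayama rule bounds $|\chi_\alpha(u)|$ by the number of chains of $b$ such partitions with prescribed sizes. It also shows that $\chi_\alpha(u)=0$ unless $\alpha$ lies in the union of the first $b$ rows and the first $b$ columns. For such $\alpha$, the Schur function of $\alpha$ occurs in a product of $b$ complete and $b$ elementary symmetric functions. Pieri's rules then bound $c$ and $c'$ by the number of chains of $2b$ partitions in $\lambda$ with prescribed sizes. So the sum in \eqref{eq:mult} is $O(d_\lambda^{(7b+1)\delta})$, which proves the claim.

\underline{\textit{Step 4: summation.}} Combine \eqref{eq:decomp}, \eqref{eq:T}, \eqref{eq:mult} and (C2), with $\varepsilon=1/120$. Only pairs with $\nu\subset\mu$ occur, and for these $d_\nu\le d_\mu$. We get
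\begin{align*}
|\chi_\lambda(\C_6)\,\E\chi_\lambda(y_0usx)|&\ll\rho_j^{-1/5}\sum_{\nu\subset\mu}d_\lambda^{-1/30+2\varepsilon}d_\mu^{-1/10+\varepsilon}d_\nu^{1/20+\varepsilon}\\
&\le\rho_j^{-1/5}d_\lambda^{-1/60}\sum_{\mu\vdash n-j}d_\mu^{-1/60}\sum_{\nu\vdash n-2j}d_\nu^{-1/60}.
\end{align*}
By (C3), the last two sums are bounded, and the sum of $d_\lambda^{-1/60}$ over the remaining $\lambda$ is $O(n^{-1/60})$.
\end{proof}

\begin{prop}\label{prop:mass}
The two formulas of Theorem \ref{thm:count} hold for the mass of the connected tiled surfaces with non-empty boundary.
\end{prop}

\begin{proof}
Put $Z=(12k/e)^k$. Stirling's formula gives $I_r(a)\sim\sqrt r\,(a/e)^{a(1-1/r)}$. Substituting this in \eqref{eq:wt}, we find
$$w_j\asymp\frac{Z\,\eta_j^{1/4}}{\sqrt{n(n-2j+1)}},\qquad\eta_j=\frac{(n-j)^{2(n-j)}}{n^n\,(n-2j)^{n-2j}}=O(\rho_j),$$
uniformly for $0\le j\le n/2$. For $j\le n^{3/5}$, we have uniformly
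$$w_j\sim\frac{\sqrt{48}}{2\pi n}\,Z\,e^{-j^2/4n}=\frac{Z}{2\sqrt3\,\pi k}\,e^{-j^2/4n}.$$
Since $1/4>1/5$, the error in Lemma \ref{lem:key} contributes
$$O\bigl(Z\,n^{-1/60}\,e^{-j^2/20n}\big/\sqrt{n(n-2j+1)}\bigr)$$
to $w_jt_j$. In particular, the range $j>n^{3/5}$ is negligible.

First let $u$ be uniform. The sign term vanishes for $j\ge2$, and the errors sum to $O(Zn^{-1/2-1/60})$. The total mass is therefore asymptotic to
$$\frac{Z}{2\sqrt3\,\pi k}\sum_{j\text{ even}}e^{-j^2/4n}\sim\frac{Z}{2\sqrt3\,\pi k}\cdot\frac{\sqrt{\pi n}}2=\frac{Z}{2\sqrt{\pi k}}.$$
The term $j=0$ is $O(Z/k)$ and does not affect this.

Next fix $b\equiv k\pmod 2$, so that the sign term equals $1$. The probability $\beta_j$ that a permutation of $j$ letters has $b$ cycles is asymptotic to $(\log j)^{b-1}/((b-1)!\,j)$. The errors now sum to $O(Zn^{-1-1/60}(\log n)^b)$, and the mass is asymptotic to
$$\frac{Z}{2\sqrt3\,\pi k}\cdot2\sum_{j\text{ even}}\beta_j\,e^{-j^2/4n}\sim\frac{Z}{2\sqrt3\,\pi k}\cdot\frac{(\log\sqrt n)^b}{b!}.$$

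Finally we remove the disconnected surfaces. By the first computation, the mass $a_k$ of all tiled surfaces with $\chi=-k$, including closed ones, is $O(12^k(k-1)!)$. The disconnected ones have mass at most
$$\sum_{0<i<k}a_ia_{k-i}=O(12^k(k-2)!)=O(Zk^{-3/2}).$$
This is negligible in both counts.
\end{proof}

\subsection{From mass to number}

From now on, tiled surfaces are again connected and have non-empty boundary.

\begin{lem}\label{lem:special}
At most $(8k/e)^ke^{o(k)}$ tiled surfaces with $\chi=-k$ admit a second tiling or a non-trivial orientation-preserving automorphism.
\end{lem}

\begin{proof}
Two tilings of $S$ give distinct $\Lambda$-invariant lattices $L,L'\cong[1,1,-3]$ that contain $L(S)$. At $p=2$ and $p=3$, both completions equal $\{x:q(x)\in\Z_p\}$. So the lattices differ at some $p\ge5$, where both are unimodular.

Let $a\ge1$ be minimal with $p^aL'_p\subset L_p$. The image of $p^aL_p'$ in $L/pL$ is non-zero and totally isotropic, so it is a line. Let $K\subset L$ be the preimage of the orthogonal complement of this line. Then $K$ is $\Lambda$-invariant and contains $L\cap L'\supset L(S)$. It is reduced, with triple $(3,6,p)$. Thus $S$ is a $(3,6,p)$-surface, and we recover $L$ as one of the two maximal integral lattices containing $K$. Since $\theta(3,6,p)=(p+1)/24\ge1/4$, Lemma \ref{lem:large} applies.

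Now let $S$ have an automorphism of prime order $r$. It acts freely on the $12k$ sides, so $r\le12k$. Fold each boundary circle of the quotient orbifold onto itself by a reflection that fixes a vertex. This gives a closed orbifold covering the $(2,4,6)$ orbifold $Y$ with degree $12k/r\le6k$. By (C4), there are at most $(6ck)^{k/2}$ such covers. The quotient orbifold is recovered by choosing the set of folded sides, in at most $2^{6k}$ ways. Its orbifold fundamental group has at most $2k/r+2$ generators, so it has at most $r^{2k/r+2}=e^{O(k)}$ cyclic covers of degree $r$. Altogether there are at most $k^{k/2}e^{O(k)}$ such tiled surfaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Theorem \ref{thm:class}, Examples \ref{ex:hex} and \ref{ex:five}, and Lemmas \ref{lem:large} and \ref{lem:five}, at most $(8k/e)^ke^{o(k)}$ OI surfaces with $\chi=-k$ have no tiling. A surface with exactly one tiling and no non-trivial automorphism contributes $1$ both to the count and to the mass. By Lemma \ref{lem:special}, the other tiled surfaces change either quantity by at most $(8k/e)^ke^{o(k)}$. Proposition \ref{prop:mass} completes the proof.
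\end{proof}

\section{Further questions and remarks}\label{sec:questions}

\subsection{Higher dimensions}
The lattice in Lemma \ref{lem:span} can be formed for a compact OI hyperbolic $d$-manifold with geodesic boundary. The normals span the whole space, because their span is invariant under the cocompact group $\Lambda$. We obtain an anisotropic rational form of signature $(d,1)$, and Meyer's theorem forces $d\le3$. In dimension three, the congruence construction in the proof of Theorem \ref{thm:class}, applied to $[1,1,1,-7]$, gives examples. So compact OI manifolds exist exactly in dimensions two and three.

\subsection{Questions following from Sections \ref{sec:blocks} and \ref{sec:count}}
Theorem \ref{thm:class} specifies each block by its lattice and gives its area up to a factor of two. It does not give the topological type of the block in closed form, and one surface may be built from blocks with different values of $f$.

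\begin{que}
What are the genus and the number of boundary components of $Q_\tau$ in terms of $\tau$?
\end{que}

The second formula in Theorem \ref{thm:count} keeps the number of boundary components fixed. Our estimates do not reach the opposite regime.

\begin{que}
How does $\OI(g,b)$ grow when $g$ is fixed and $b\to\infty$? Does the hexagon block still dominate?
\end{que}

\end{document}
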